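\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{remark}[teo]{Remark}

\newcommand{\RM}{{\mathbb R}}
\newcommand{\CM}{{\mathbb C}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\QM}{{\mathbb Q}}
\newcommand{\Ff}{{\mathcal F}}
\newcommand{\Ll}{{\mathcal L}}
\newcommand{\Ee}{{\mathcal E}}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\dd}{{\rm d}}
\newcommand{\mean}[1]{\langle #1\rangle}
\newenvironment{proof}[1][Proof]{\noindent{\it #1.}\ }{\hfill$\square$\medskip}

\title{Gap-Labelling at Finite Resolution:\\ Widths of Gaps, Sizes of Patches\\ and Heights of Labels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

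\begin{abstract}
The gap-labelling theorem places the integrated density of states on a spectral gap of an aperiodic solid in the group generated by the frequencies of all patches, which is dense in $\RM$. We show that the width of the gap determines which patches are needed. Let $\Ll(\delta)$ be the group of labels of gaps of half-width at least $\delta$ of normalized nearest neighbour Hamiltonians, and let $\Ff(R)$ be the group generated by the frequencies of patches of radius $R$. For an aperiodic linearly repetitive tiling of $\RM^d$, $d\le 3$, and small $\delta$, we prove
$$\Ff(c/\delta)\,\subset\,\Ll(\delta)\,\subset\,\Ff(C/\delta).$$
The second inclusion needs no repetitivity, and holds in all dimensions up to a factorial.

For the Penrose, Ammann--Beenker and icosahedral Danzer tilings, the Galois conjugate of the label of a Hamiltonian with $M$ orbitals is $O(M\delta^{1-2d}\log(2/\delta))$. This leaves finitely many possible labels, and the exponent is optimal in the class of self-similar tilings considered. For a random binary alloy the label is an integer polynomial in the concentration. The widest gap with a given label of degree $n$ has order $n^{-1}$, $(n\log n)^{-1/2}$ or $n^{-1/2}$, according as $d=1$, $d=2$ or $d\ge3$.
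\end{abstract}

\section{Introduction}
\label{sec-intro}

\noindent When the Fermi level of a periodic crystal lies in a spectral gap, the number of occupied states per cell is an integer. The {\em gap-labelling theorem} \cite{B92} is the substitute for this fact in an aperiodic solid. It asserts that the number of occupied states per tile, the {\em label} of the gap, is an integer combination of frequencies of finite patches. Bellissard, Benedetti and Gambaudo \cite{BBG} approached it by writing the hull of a tiling as a projective limit of branched manifolds, whose cells record larger and larger patches. The $K$-theory class of a gap comes from one of these approximants, and the label is obtained there by pairing a cocycle with the cycle of frequencies. Other approaches were given in \cite{BO,KP}.

The approximant is found by compactness, and nothing is said about how far along the sequence it lies. This matters for the use of the theorem. The frequencies of an aperiodic tiling generate a dense subgroup of $\RM$, so the theorem excludes no value that is known with finite accuracy. It also makes no distinction between wide gaps and narrow ones, a point stressed in \cite{MJP}. One would like to know {\em which labels a gap of a given width can carry}. This is the question answered here.

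Relations between widths and labels are known for particular one-dimensional models. For subcritical analytic quasi-periodic potentials with Diophantine frequency, the width decays exponentially with the label \cite{LYZZ}. For the Fibonacci Hamiltonian, Damanik and Gorodetski \cite{DG} proved that the $m$-th gap opens at a rate $O(1/|m|)$ as the coupling leaves zero. These results rest on transfer matrices. In higher dimension it is known that the {\em position} of the spectrum is determined, with accuracy $\delta$, by patches of size about $1/\delta$ \cite{BBC,HMT}. The decay of the Fermi projection also shows that such patches determine a label approximately. Our results are of a different kind: they are exact identities with integer coefficients, valid for all Hamiltonians of the class considered, and they come with converses.

\begin{remark}
\label{rem-kappa}
{\rm For $d\geq4$ the published proofs of the gap-labelling theorem use an integrality property of the Chern character which can fail; see \cite{ADRS,LRT} and, for recent work, \cite{Ma}. We do not use that theorem. Some of our statements contain the factor
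$$\kappa_d=\lfloor d/2\rfloor!\,,$$
which comes from the integrality of Chern classes and equals $1$ for $d\le3$. We make no claim about its optimality.}
\end{remark}

\subsection{Tilings and Hamiltonians}
\label{ssec-tilings}

\noindent Fix a finite set of {\em prototiles}. These are convex polytopes in $\RM^d$ of diameter at most $1$, each with a colour and a marked interior point. A {\em tiling} is made of translates of prototiles meeting face to face. A {\em tiling space} $\Omega$ is a nonempty closed translation invariant set of tilings, for instance the continuous hull of one tiling. We identify a tile with its marked point whenever a distance is measured, and $B_R(x)$ is the closed ball.

The {\em $R$-patch} of a tile $x\in T$ is the set of tiles of $T$ that meet $B_R(x)$, translated by $-x$. There are finitely many $R$-patches for each $R$. A function $f(T,x)$ is {\em $R$-local} if it depends only on the $R$-patch of $x$. Let $\mu$ be an invariant probability measure on $\Omega$. The {\em mean per tile} of $f$ is
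$$\mean{f}=\lim_{r\to\infty}\;\frac{\int\sum_{x\in T\cap B_r(0)}f(T,x)\,d\mu(T)}{\int \#(T\cap B_r(0))\,d\mu(T)}.$$
It is the integral of $f$ against the normalized transverse measure. Frequencies are always counted per tile.

\begin{defi}
{\rm $\Ff(R)$ is the group of the numbers $\mean f$, where $f$ is $R$-local and integer valued.}
\end{defi}

\noindent Thus $\Ff(R)$ is generated by the frequencies of the $R$-patches. In the language of \cite{BBG}, it is the set of values of the cycle $\mu$ on the integer $d$-cochains of the approximant whose cells are the $R$-patches.

\begin{defi}
\label{def-ham}
{\rm A {\em Hamiltonian with $M$ orbitals} is a family $H=(H_T)_{T\in\Omega}$ of selfadjoint operators on $\ell^2(T;\CM^M)$ such that:
\begin{itemize}
\item $\|H_T\|\le1$;
\item the $M\times M$ matrix $H_T(x,y)$ vanishes unless the tiles $x$ and $y$ intersect;
\item it depends only on the pair of tiles $(x,y)$ up to translation.
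\end{itemize}
For $0<\delta\le1$, $H$ has a {\em $\delta$-gap} if no $H_T$ has spectrum in $(-\delta,\delta)$. Its {\em label} is
$$N(H)=\big\langle \tr\, {\bf 1}_{(-\infty,0)}(H_T)(x,x)\big\rangle\in[0,M].$$}
\end{defi}

\noindent A bounded gap centred at another energy $E$ is brought to this form by passing to $(H-E)/2$.

\begin{defi}
{\rm $\Ll(\delta)$ is the set of the numbers $N(H)+j$, where $j\in\ZM$ and $H$ is a Hamiltonian with a $\delta$-gap and any number of orbitals.}
\end{defi}

\noindent This is a group, since $N(H\oplus H')=N(H)+N(H')$ and $N(-H)=M-N(H)$.

Two classes of tiling spaces play a special role. We say that $\Omega$ is {\em linearly repetitive} if there is $K$ such that, for $r\geq1$, every $r$-patch occurs in every tiling with its centre in any given ball of radius $Kr$. It is {\em aperiodic} if none of its tilings has a nonzero period.

We say that $\Omega$ is {\em self-similar} with factor $\theta>1$ if it is generated by a primitive substitution, which dilates each prototile by $\theta$ and cuts the result into tiles. We write $\Phi:\Omega\to\Omega$ for the substitution and put $\lambda=\theta^d$. The following facts are standard \cite{AP,BG,So97,So98}. The space $\Omega$ is linearly repetitive. It has a unique invariant probability measure, which is therefore preserved by $\Phi$. The patch frequencies are entries of normalized Perron eigenvectors of integer matrices, and lie in $\QM(\lambda)$. If $\Omega$ is aperiodic, then $T$ can be recovered from $\Phi T$ by a rule of finite radius.

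Unless otherwise stated, $c$ and $C$ denote positive constants that depend only on $\Omega$ and, when there is one, on the substitution. In particular they do not depend on $M$, $H$, $\delta$ or $\mu$.

\subsection{Main results}
\label{ssec-content}

\noindent $\bullet$ In section \ref{sec-winding} the label is written as the mean of a winding density which is computed from patches of finite size. In section \ref{sec-gp} this gives the effective form of the gap-labelling theorem.

\begin{teo}
\label{thm-upper}
Let $\Omega$ be any tiling space, and let $H$ be a Hamiltonian with $M$ orbitals and a $\delta$-gap. There is an integer valued $(C/\delta)$-local function $f$, with $|f|\le CM$, such that
$$\kappa_d\,N(H)=\mean f$$
for every invariant measure. In particular $\kappa_d\,\Ll(\delta)\subset\Ff(C/\delta)$.
\end{teo}

\noindent The radius contains no logarithm and does not depend on $M$. For this reason the result passes to Schr\"odinger operators on $L^2(\RM^d)$ (Corollary \ref{cor-cont}).

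\vspace{.2cm}

\noindent $\bullet$ Section \ref{sec-pg} contains the converse. For $n\geq2$ put
$$s_1(n)=\frac1n,\qquad s_2(n)=\frac1{\sqrt{n\log n}},\qquad s_d(n)=\frac1{\sqrt n}\quad(d\ge3).$$

\begin{teo}
\label{thm-lower}
Let $R\geq2$.

\noindent (i) If $\Omega$ is aperiodic and linearly repetitive, then $\Ff(R)\subset\Ll(c/R)$.

\noindent (ii) For every tiling space, $\Ff(R)\subset\Ll(c\,s_d(R^d))$.
\end{teo}

\noindent Consequently, for an aperiodic linearly repetitive tiling space with $d\le3$, and for small $\delta$,
$$\Ff(c/\delta)\subset\Ll(\delta)\subset\Ff(C/\delta).$$
The sequence of approximants thus has a spectral meaning. The labels which appear at radius $R$ are, up to constants, those of the gaps of width $1/R$.

\vspace{.2cm}

\noindent $\bullet$ In section \ref{sec-heights} the coefficients are estimated for self-similar tilings, and one obtains an arithmetic restriction on the label itself.

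\begin{teo}
\label{thm-height}
Let $\Omega$ be self-similar and assume that $\lambda$ is a quadratic unit. Denote by $\xi\mapsto\overline\xi$ the Galois conjugation of $\QM(\lambda)$.

\noindent (i) All labels lie in a fixed lattice of $\QM(\lambda)$. If $H$ has $M$ orbitals and a $\delta$-gap, then
$$\big|\overline{N(H)}\big|\le C\,M\,\delta^{-(2d-1)}\log(2/\delta).$$

\noindent (ii) On the product of $d$ Fibonacci tilings there are Hamiltonians with $\delta$ arbitrarily small, $M\le C/\delta$, and $|\overline{N(H)}|\ge c\,M\,\delta^{-(2d-1)}$.
\end{teo}

\noindent Let $\tau$ be the golden mean. Part (i) applies to the Penrose tiling by triangles ($\lambda=\tau^2$), to the Ammann--Beenker tiling by triangles and rhombi ($\lambda=(1+\sqrt2)^2$), and to Danzer's icosahedral tiling by tetrahedra ($\lambda=\tau^3$); see \cite{BG} for these. For instance a Penrose label has the form $(m+n\tau)/Q_0$, with $Q_0$ fixed, and a gap of half-width $\delta$ requires
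$$|n|\le C\,M\,\delta^{-3}\log(2/\delta).$$
In the icosahedral case the exponent is $5$. When $\theta=2$ the labels are rational, and the answer is complete: in the aperiodic case with $d\le3$, the widest gap with a given label of denominator $Q$ has order $Q^{-1/d}$ (Corollary \ref{cor-chair}).

\vspace{.2cm}

\noindent $\bullet$ Section \ref{sec-alloy} deals with the {\em binary alloy}. Here the tiles are the cubes of a lattice, coloured $0$ or $1$ in all possible ways. Under $\mu_p$ the colours are independent and equal to $1$ with probability $p$.

\begin{teo}
\label{thm-alloy}
Consider the binary alloy in any dimension $d$.

\noindent (i) The label of a $\delta$-gap is a polynomial in $p$ with integer coefficients. If its degree is $n\ge2$, then $\delta\le C\,s_d(n)$.

\noindent (ii) Every integer polynomial of degree $n\geq2$ is, up to an additive integer, the label of a $c\,s_d(n)$-gap.
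\end{teo}

\noindent Theorem \ref{thm-upper} alone would allow degrees of order $\delta^{-d}$. The true bound is $\delta^{-2}$ in all dimensions $d\geq3$. Taking $p$ transcendental and the label $p^n$, with $n$ of order $R^d$, one sees that Theorem \ref{thm-lower}(ii) is optimal, including the logarithm in the plane. So Theorem \ref{thm-lower}(i) does not extend to all tiling spaces when $d\geq2$.

\begin{remark}
{\rm
\noindent 1)- Several tools are borrowed. The operator $A_b$ of section \ref{sec-winding} is a variant of the spectral localizer of Loring and Schulz-Baldes \cite{LSB}. We let its centre move and use its winding number. That a $K$-theory class has a propagation scale is the principle of quantitative $K$-theory \cite{OY}. The almost additivity of eigenvalue counts is used as in \cite{LS}, and the first half of Lemma \ref{lem-witness} is a known property of linearly repetitive tilings (compare \cite{CDP}).

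The constructions of section \ref{sec-pg} follow ideas from quantum algorithms: the square root of a gap \cite{SB}, and the use of effective resistance \cite{Be}. The Clifford matrices of section \ref{sec-alloy} are those of Huang's proof of the sensitivity conjecture \cite{Hu}. His result was used in \cite{ABKRT} to bound the degree of a Boolean function by the square of its quantum query complexity, and Theorem \ref{thm-alloy}(i) is an analogue for the number of negative eigenvalues. The functions $1/s_d$ are familiar from spatial search \cite{AA}, where a logarithmic obstruction in the plane was found recently \cite{Li}.

\vspace{.1cm}

\noindent 2)- In all the converse statements the number of orbitals grows as the gap shrinks. We do not determine the best exponent in Theorem \ref{thm-height} for fixed $M$, nor whether the logarithm is needed. We also do not decide which of the allowed gaps are open for a prescribed Hamiltonian.}
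\end{remark}

\section{Labels versus Winding Numbers}
\label{sec-winding}

\noindent In this section the gap has a fixed size and the range is arbitrary.

\begin{defi}
{\rm Let $\ell\geq1$. A family $S=(S_T)$ of selfadjoint operators on $\ell^2(T;\CM^M)$ is {\em admissible of range $\ell$} if:
\begin{itemize}
\item $S_T(x,y)=0$ for $|x-y|>\ell$;
\item $S_T(x,y)$ is determined by $y-x$ and the $\ell$-patch of $x$;
\item the spectrum of each $S_T$ lies in $[-2,-1/3]\cup[1/3,2]$.
\end{itemize}
Its label $N(S)$ is given by the formula of Definition \ref{def-ham}.}
\end{defi}

\noindent We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm, and we often omit $T$.

\begin{prop}
\label{prop-main}
Let $S^0,S^1$ be admissible of range $\ell$, with the same number of orbitals. There is an integer valued $C\ell$-local function $f$ such that, for every invariant measure,
$$\kappa_d\,\big(N(S^1)-N(S^0)\big)=\mean f,\qquad |f|\le C\,(1+\ell^{-d}h).$$
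Here $h$ is the supremum of $\|{\bf 1}_B(S^1_T-S^0_T){\bf 1}_B\|_2^2$ over $T\in\Omega$ and over the balls $B$ of radius $C\ell$.
\end{prop}

It is enough to treat the case $d=2k+1$ with $k\geq1$, where $\kappa_d=k!$. Indeed, if $d$ is even or $d=1$, multiply all tilings by a periodic cubic tiling of $\RM^e$, with $e=1$ or $e=2$ respectively, and replace $S^i$ by $S^i\otimes1$. Labels, local functions and the factor $\kappa_d$ are unchanged, while $h$ is multiplied by at most $C\ell^e$. We assume $d=2k+1\geq3$ for the rest of the section.

\subsection{The winding form}

\noindent Let $\gamma_1,\dots,\gamma_d$ be anticommuting selfadjoint unitary matrices of size $2^k$. On $GL_n(\CM)$ consider the closed form
$$\eta=\pm\,{\rm Re}\left[\frac{k!}{(2\pi i)^{k+1}\,d!}\,\Tr\big((g^{-1}\dd g)^d\big)\right],$$
which represents the component of degree $d$ of the odd Chern character. We use two classical facts \cite{Bott,ABS}.

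\begin{itemize}
\item[(W1)] The class of $k!\,\eta$ comes from $H^d(GL_n(\CM),\ZM)$. Up to sign it is the suspension of the Chern class $c_{k+1}$.
\item[(W2)] Let $s:\RM^d\to\RM$ be smooth, equal to $1$ outside a compact set, with $s(0)\ne0$. Put $G(y)=(s(y)+i\gamma\cdot y)(1+i\gamma\cdot y)^{-1}$. If $s(0)>0$ then $G$ is null-homotopic and $\int G^*\eta=0$. If $s(0)<0$ then $G$ is a Bott generator, and we fix the sign of $\eta$ so that $\int G^*\eta=1$.
\end{itemize}

\begin{defi}
{\rm A {\em field of radius $r\geq1$} is a family of invertible operators $g_{T,b}$ on $\ell^2(T;\CM^{M'})$, smooth in $b\in\RM^d$, with two properties. The operator $g_{T,b}-1$ has entries only between tiles whose marked points lie in $B_r(b)$. Moreover it is determined, up to translation, by the tiles of $T-b$ that meet $B_r(0)$.}
\end{defi}

\noindent Locally in $b$, a field takes its values in some $GL_n(\CM)$. Its {\em winding density} $w_g$ is defined by $g^*\eta=w_g(b)\,\dd b_1\wedge\dots\wedge\dd b_d$. We write $\mean{w_g}$ for the mean per tile of the integral of $w_g$ over a tile.

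\begin{lem}
\label{lem-int}
Let $g$ be a field of radius $r$. There is an integer valued $(r+1)$-local function $f$ with $k!\,\mean{w_g}=\mean f$ for every $\mu$, and $|f|\le C(1+\sup|w_g|)$.
\end{lem}

\begin{proof}
We first replace $g$ by a map into one fixed matrix group. Choose a fine lattice $Z\subset\RM^d$ and real smooth functions $(\varphi_z)_{z\in Z}$ with $\sum_z\varphi_z^2=1$. We take $\varphi_z$ supported in a ball around $z$, of radius at most $1$, too small to contain two marked points of any tiling. Put
$$J_b:\ell^2(T)\to\ell^2(Z),\qquad J_b\,e_x=\sum_z\varphi_z(x-b)\,e_z .$$
Different tiles use disjoint sets of indices $z$. Also $\sum\varphi_z\,\dd\varphi_z=0$ and $\dd\varphi_z\wedge\dd\varphi_z=0$. Hence
\begin{equation}
\label{eq-J}
J^*J=1,\qquad J^*\,\dd J=0,\qquad \dd J^*\,J=0,\qquad \dd J^*\wedge \dd J=0 .
\end{equation}
The operator $\tilde g_b=1+J_b(g_b-1)J_b^*$ involves only the indices with $|z|\le r+1$. So $\tilde g$ is a smooth map from $\RM^d$ to a group $GL_n(\CM)$ which does not depend on $T$. Its restriction to a tile is determined by the $(r+1)$-patch of that tile. By (\ref{eq-J}),
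$$\tilde g^{-1}\dd\tilde g=J\,g^{-1}\dd g\,J^*+\dd J\,(g-1)J^*+J(1-g^{-1})\,\dd J^*.$$
In the trace of the $d$-th power, every term containing $\dd J$ or $\dd J^*$ vanishes, by (\ref{eq-J}) and cyclicity. Thus $\tilde g^*\eta=g^*\eta$.

By (W1) and de Rham's theorem, there is a real cochain $\beta$ on smooth singular simplices of $GL_n(\CM)$ such that $k!\int_\Delta\eta-\beta(\partial\Delta)$ is an integer for every smooth $d$-simplex $\Delta$. Triangulate the tiling by barycentric subdivision, ordering the vertices of each simplex by the dimensions of the corresponding faces. For an oriented $(d-1)$-face $e$ of a tile, let $\beta(e)$ be the value of $\beta$ on the image of this triangulated face under $\tilde g$. Then
$$f(x)=k!\int_x w_g\;-\sum_{e\subset\partial x}\beta(e)$$
is an integer for each tile $x$, the faces being oriented as boundary faces.

Choose a preferred orientation for each translation class of faces. For that orientation replace $\beta(e)$ by its fractional part, and keep the rule $\beta(-e)=-\beta(e)$. The function $f$ remains integer valued and $(r+1)$-local, and now satisfies the stated bound. When it is summed over a large ball, the contributions of the interior faces cancel. Hence $\mean f=k!\,\mean{w_g}$.
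\end{proof}

\begin{lem}
\label{lem-homotopy}
The number $\mean{w_g}$ is constant along smooth homotopies of fields of bounded radius, and $\mean{w_{gg'}}=\mean{w_g}+\mean{w_{g'}}$.
\end{lem}

\begin{proof}
Since $\eta$ is closed, a homotopy changes $g^*\eta$ by the differential of a $(d-1)$-form. This form is locally determined, hence bounded, and Stokes' formula on large balls gives the first claim. The second follows from the usual homotopy by rotations between $g\oplus g'$ and $gg'\oplus1$.
\end{proof}

\subsection{The moving localizer}

\noindent Let $X$ be the position operator, which multiplies by the marked points. If $K(x,y)=0$ for $|x-y|>\ell$ and $u$ is a Lipschitz function, then
\begin{equation}
\label{eq-comm}
\|[K,u(X)]\|\le C\,\ell\,{\rm Lip}(u)\,\|K\|.
\end{equation}
To see this, replace $u$ by a function which is constant on the cubes of a grid of mesh $\ell$. This changes $u$ by at most $C\ell\,{\rm Lip}(u)$, and $K$ couples each cube only to a bounded number of nearby ones.

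Fix a smooth function $0\le\chi\le1$, equal to $1$ on $B_2(0)$ and supported in $B_3(0)$. Let $S$ be admissible of range $\ell$. For $L\geq\ell$ and $b\in\RM^d$ put $Y=(b-X)/L$, and define on $\ell^2(T;\CM^M\otimes\CM^{2^k})$
$$S_b=1+\chi(Y)\,(S-1)\,\chi(Y),\qquad A_b=S_b+i\gamma\cdot Y .$$
The operator $A_b$ preserves the finite dimensional space of vectors supported in $B_{3L}(b)$. On the orthogonal complement it equals $1+i\gamma\cdot Y$.

\begin{lem}
\label{lem-inv}
There is $C_0$ such that, for $L\ge C_0\ell$, $A_b$ is invertible and $\|A_b^{-1}\|\le C$.
\end{lem}

\begin{proof}
Let $\phi$ be a finitely supported unit vector. By (\ref{eq-comm}),
$$\|A_b\phi\|^2\ge\|S_b\phi\|^2+\|\,|Y|\phi\|^2-C\ell/L .$$
Let $0\le\zeta\le1$ be a Lipschitz function, equal to $1$ on $B_{1/2}(0)$ and supported in $B_1(0)$. Since $\ell\le L$, we have $S_b\,\zeta(Y)=S\,\zeta(Y)$. Therefore
$$\tfrac13\|\zeta(Y)\phi\|\le\|S_b\,\zeta(Y)\phi\|\le\|S_b\phi\|+C\ell/L.$$
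On the other hand $\|(1-\zeta(Y))\phi\|\le2\|\,|Y|\phi\|$. So
$$1\le3\|S_b\phi\|+2\|\,|Y|\phi\|+C\ell/L,$$
and $\|A_b\phi\|\geq c$ when $\ell/L$ is small. The block structure of $A_b$ gives the invertibility.
\end{proof}

Let $A^0_b,A^1_b$ be the operators associated with $S^0,S^1$, with $L\geq C_0\ell$. Put
\begin{equation}
\label{eq-g}
K_b=\chi(Y)(S^1-S^0)\chi(Y),\qquad g_b=A^1_b\,(A^0_b)^{-1}=1+K_b\,(A_b^0)^{-1}.
\end{equation}
This is a field of radius $CL$, and $g_b^{-1}=1-K_b(A^1_b)^{-1}$.

\begin{lem}
\label{lem-mean}
$\mean{w_g}=N(S^1)-N(S^0)$.
\end{lem}

\begin{proof}
The field of the pair $(S^0,S^1)$ is the quotient of the fields of the pairs $(1,S^1)$ and $(1,S^0)$. By Lemma \ref{lem-homotopy} we may therefore assume that $S^0=1$, and we write $S=S^1$. By the same lemma $\mean{w_g}$ does not depend on $L$. We let $L\to\infty$; in this proof constants may depend on $S$.

Write $w_g(b)=\sum_xw(b,x)$, where $w(b,x)$ is the contribution of the diagonal block $(x,x)$ to the trace. It vanishes unless $|b-x|\le3L$. For $y\in\RM^d$ define the frozen operators
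$$A(y)=1+\chi(y)^2(S-1)+i\gamma\cdot y,\qquad G(y)=A(y)\,(1+i\gamma\cdot y)^{-1}.$$
By the spectral theorem, $A(y)^{-1}$ is bounded uniformly in $y$. Let $W(y,x)$ be the contribution of the block $(x,x)$ to the density of $G^*\eta$. It vanishes for $|y|>3$. We claim that
\begin{equation}
\label{eq-freeze}
L^d\,w(b,x)=W(y,x)+O(1/L)\qquad\hbox{for } y=(b-x)/L,\quad|y|\le3 .
\end{equation}

By (\ref{eq-g}), $L\,g^{-1}\partial_jg$ is a finite sum of products of bounded factors $F$. Each factor is $S$, or $A_b^{-1}$, or a bounded Lipschitz matrix function of $Y$. Replacing $Y$ by $y$ gives frozen factors $F(y)$, and turns $L\,g^{-1}\partial_jg$ into $G^{-1}\partial_jG$. Put $\|\phi\|_x=\|(1+|X-x|)\phi\|$. Each $F(y)$ is bounded for this norm, because its commutators with the components of $X$ are bounded. Moreover
$$\|(F-F(y))\phi\|\le C L^{-1}\|\phi\|_x .$$
This is clear for functions of $Y$. It follows for $A_b$, and then for the inverse from
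$$A_b^{-1}-A(y)^{-1}=A_b^{-1}\,(A(y)-A_b)\,A(y)^{-1}.$$
Now apply a product of factors to a vector supported at $x$, and freeze the factors one at a time, starting from the right. Each step costs $O(1/L)$. This proves (\ref{eq-freeze}).

Summing over $x$ and integrating over $b$ in a large ball, we get
$$\mean{w_g}=\Big\langle\int_{\RM^d} w(b,x)\,db\Big\rangle=\Big\langle\int_{\RM^d} W(y,x)\,dy\Big\rangle+O(1/L).$$
The operator $G(y)$ is a matrix valued function of $S$. Apply (W2) to each point of the spectrum of $S$. The spectral theorem gives
$$\int_{\RM^d} W(y,x)\,dy=\tr\,{\bf 1}_{(-\infty,0)}(S)(x,x),$$
whose mean is $N(S)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-main}]
Take $L=C_0\ell$. The operators $g_b^{-1}$ and $(A_b^0)^{-1}$ have norm at most $C$, and $\|\partial_jA^0_b\|\le C/L$. The operators $K_b$ and $L\,\partial_jK_b$ have norm at most $C$ and Hilbert--Schmidt norm at most $C\sqrt h$. Hence
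$$\|g^{-1}\partial_jg\|\le C/L,\qquad\|g^{-1}\partial_jg\|_2\le C\sqrt h/L .$$
Using the second bound for two factors and the first for the others, we find $|w_g|\le Ch\,\ell^{-d}$. Lemmas \ref{lem-int} and \ref{lem-mean} conclude the proof.
\end{proof}

\section{From Gaps to Patches}
\label{sec-gp}

\noindent We now trade a small gap for a long range. Choose an odd integer $m$ with $1/\delta\le m\le3/\delta$. Let $T_m$ be the Chebyshev polynomial, and put
\begin{equation}
\label{eq-q}
q(E)=\frac1m\int_0^E\Big(\frac{T_m(u)}u\Big)^2du .
\end{equation}
This is an odd increasing polynomial of degree $2m-1$. On $[-1,1]$ we have $|T_m(u)|=|\sin(m\arcsin u)|\le\min(1,m|u|)$, so that
\begin{equation}
\label{eq-qbounds}
0\le q'(u)\le\min\Big(m,\frac1{mu^2}\Big),\qquad|q|\le2 .
\end{equation}
For $0\le u\le1/m$ we have $m\arcsin u\le\pi/2$, hence $|T_m(u)|\ge2mu/\pi$. Therefore $q(\delta)\geq q(1/m)\ge4/\pi^2>1/3$.

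\medskip

\begin{proof}[Proof of Theorem \ref{thm-upper}]
The marked points of intersecting tiles are at distance at most $2$. So $S^1=q(H)$ is admissible of range $\ell=4m\le12/\delta$, and it has the same negative spectral subspace as $H$. Apply Proposition \ref{prop-main} with $S^0=1$. A ball of radius $C\ell$ carries at most $CM\ell^d$ orbitals, so $h\le CM\ell^d$ and $|f|\le CM$.
\end{proof}

Consider now $H_T=-\Delta+V_T$ on $L^2(\RM^d)$. We assume that $V_T\geq0$ is bounded, and that its restriction to each tile is determined by the $r$-patch of that tile. Let $N(E)$ be the integrated density of states per tile.

\begin{cor}
\label{cor-cont}
Let $0<\delta\le E$, and suppose that no $H_T$ has spectrum in $(E-\delta,E+\delta)$. Then
$$\kappa_d\,N(E)\in\Ff\big(C\,(1+r+\sqrt E/\delta)\big),$$
with $C$ independent of $V$.
\end{cor}

\begin{proof}
Let $\varphi\geq0$ be an even Schwartz function of integral $1$ whose Fourier transform is supported in $[-1,1]$. Put $\varphi_\ell(u)=\ell\varphi(\ell u)$ and
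$$S=1-2\,\big({\bf 1}_{[-\sqrt E,\sqrt E]}*\varphi_\ell\big)(\sqrt H).$$
The spectrum of $\sqrt H$ is at distance at least $\delta/(3\sqrt E)$ from $\sqrt E$. So for $\ell=C\sqrt E/\delta$ we have $2/3\le|S|\le1$, and the negative spectral projection of $S$ is ${\bf 1}_{(-\infty,E)}(H)$.

The operator $S-1$ is a superposition of the operators $\cos(t\sqrt H)$ with $|t|\le\ell$. Waves propagate at unit speed. Hence the block of $S-1$ between two tiles $x,y$ vanishes for $|x-y|>\ell+2$, and it is determined by $y-x$ and the $(\ell+r+C)$-patch of $x$. These blocks are compact by Rellich's theorem, and they are finite in number up to translation.

We can therefore choose, in the $L^2$ space of each prototile, a subspace of large finite dimension $M$, so that the resulting projection $\Pi$ satisfies
$$\|\Pi(S-1)\Pi-(S-1)\|\le1/3.$$
The segment from $S$ to $1+\Pi(S-1)\Pi$ consists of invertible covariant operators. The negative projections of its end points are thus unitarily equivalent by a covariant family, and they have the same trace per tile. The restriction of $\Pi S\Pi$ to the range of $\Pi$ is admissible of range $\ell+r+C$. We apply Proposition \ref{prop-main}, in which the radius does not depend on $M$.
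\end{proof}

The next estimate will be needed in section \ref{sec-heights}.

\begin{lem}
\label{lem-HS}
Let $H,H'$ be Hermitian matrices of norm at most $1$ whose difference has rank at most $r$. Then $\|q(H)-q(H')\|_2^2\le C\,r\log(2/\delta)$.
\end{lem}

\begin{proof}
Let $s,t\in[-1,1]$ and $a=\max(|s|,|t|,\delta)$. Then $|q(s)-q(t)|\le8|s-t|/a$. Indeed, this follows from $|q|\le2$ if $|s-t|\geq a/2$, and from $q'\le m$ if $a=\delta$. In the remaining case $|u|\geq a/2$ between $s$ and $t$, and (\ref{eq-qbounds}) gives $q'(u)\le1/|u|$. Keeping only the interval $[a,2a]$ in the integral below, we deduce that
$$|q(s)-q(t)|^2\le C\int_\delta^2\Big|\frac1{s-iy}-\frac1{t-iy}\Big|^2\,y\,dy .$$
Let $(\psi_i)$, $(\psi'_j)$ be orthonormal eigenbases of $H$, $H'$, with eigenvalues $s_i$, $t_j$. For any function $u$,
$$\|u(H)-u(H')\|_2^2=\sum_{i,j}|u(s_i)-u(t_j)|^2\,|(\psi_i,\psi_j')|^2 .$$
Consequently
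$$\|q(H)-q(H')\|_2^2\le C\int_\delta^2\|(H-iy)^{-1}-(H'-iy)^{-1}\|_2^2\;y\,dy .$$
The difference of the resolvents has rank at most $r$ and norm at most $2/y$.
\end{proof}

\section{From Patches to Gaps}
\label{sec-pg}

\subsection{Counting patches with kernels}

\noindent The {\em dimension} of a covariant family of subspaces is the mean per tile of the trace of the diagonal blocks of its orthogonal projection. This mean is a trace on bounded covariant families of operators.

\begin{lem}
\label{lem-dirac}
Let $B_T:\ell^2(T;\CM^a)\to\ell^2(T;\CM^{a'})$ satisfy the last two conditions of Definition \ref{def-ham}. Suppose that the spectrum of each $B_T^*B_T$ lies in $\{0\}\cup[\epsilon^2,\Lambda^2]$, with $0<\epsilon\le\Lambda$. Then there is a Hamiltonian with $a+a'$ orbitals, with an $\epsilon/(4\Lambda)$-gap, and with label $a'+\dim\ker B$.
\end{lem}

\begin{proof}
Put
$$D=\left(\begin{array}{cc}0&B^*\\B&0\end{array}\right),\qquad H=\frac1{2\Lambda}\Big(D-\frac\epsilon2\Big).$$
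The spectrum of $|D|$ lies in $\{0\}\cup[\epsilon,\Lambda]$, which gives the gap. Since $D$ is conjugate to $-D$, we have $N(H)=\frac12(a+a'+\dim\ker B+\dim\ker B^*)$. The polar decomposition of $B$ gives $a-\dim\ker B=a'-\dim\ker B^*$.
\end{proof}

Let $W$ be a finite set of tiles of a tiling. We view it as a graph, in which intersecting tiles are adjacent, and we assume that it is connected. For $\phi:W\to\CM$ let $\Ee(\phi)$ be the sum of $|\phi(t)-\phi(t')|^2$ over the edges. Let $\rho(W)$ be the least $\rho\geq1$ such that
$$|\phi(t)-\phi(t')|^2\le\rho\;\Ee(\phi)\qquad\hbox{for all $\phi$ and all } t,t'\in W .$$
Following a path shows that $\rho(W)\le|W|$. The frequency of $W$ is the number per tile of vectors $z$ with $W+z\subset T$.

\begin{lem}
\label{lem-test}
There are a Hamiltonian $H$ with a $c\,(|W|\rho(W))^{-1/2}$-gap and an integer $a'$ such that, for every $\mu$, $N(H)-a'$ is the frequency of $W$.
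\end{lem}

\begin{proof}
We define an operator $B$ acting on functions $\phi(x,t)$, with $x\in T$ and $t\in W$. At each tile $x$ it has one component for each $t\in W$, and one for each ordered pair $(t,t')$ of adjacent tiles of $W$.
\begin{itemize}
\item If $x$ is not a translate of $t$, then $(B\phi)(x,t)=\phi(x,t)$ and $(B\phi)(x,t,t')=0$.
\item If $x=t+z$, then $(B\phi)(x,t)=0$ and
$$(B\phi)(x,t,t')=\phi(t+z,t)-\phi(t'+z,t'),$$
where the last term is omitted when $t'+z\notin T$.
\end{itemize}
This operator has the locality required in Lemma \ref{lem-dirac}. Each row and each column has a bounded number of nonzero entries, all equal to $\pm1$. So $\|B\|\le C$.

The operator $B^*B$ is the identity on the pairs $(x,t)$ of the first kind. On the other pairs it splits into blocks indexed by $z$. The block $z$ acts on the functions $\phi_z(t)=\phi(t+z,t)$, which we extend by zero to the tiles $t$ with $t+z\notin T$. Its quadratic form lies between $\Ee(\phi_z)$ and $2\Ee(\phi_z)$.

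If $W+z\not\subset T$, then $\phi_z$ vanishes at some tile, and $\|\phi_z\|^2\le|W|\rho(W)\,\Ee(\phi_z)$. If $W+z\subset T$, the kernel of the block consists of the constants. The same inequality holds on their orthogonal complement, since there $\|\phi_z\|\le\|\phi_z-\phi_z(t)\|$ for any $t$.

Thus $\dim\ker B$ is the frequency of $W$, and Lemma \ref{lem-dirac} applies with $\epsilon^{-2}=|W|\rho(W)$.
\end{proof}

\subsection{General tilings}

\begin{proof}[Proof of Theorem \ref{thm-lower}(ii)]
Let $W$ be an $R$-patch. Then $|W|\le CR^d$, and we claim that
\begin{equation}
\label{eq-res}
\rho(W)\le C\sum_{1\le j\le R}j^{1-d}.
\end{equation}
Let $t\in W$ and choose a point $a\in t\cap B_R(0)$. Let $z$ be uniformly distributed in $B_R(0)$, and let $t(z)$ be a tile containing it. The tiles which meet the segment $[a,z]$ form a connected subset of $W$. So $|\phi(t)-\phi(t(z))|$ is at most the sum, over these tiles $u$, of
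$$|\nabla\phi|(u)=\sum_{u'\in W\ {\rm adjacent\ to}\ u}|\phi(u)-\phi(u')|.$$
A tile $u$ meets the segment with probability at most $C(1+|u-a|)^{1-d}$, by the volume of the cone that it subtends from $a$. Let $\bar\phi$ be the expectation of $\phi(t(z))$, which does not depend on $t$. By the Cauchy--Schwarz inequality,
$$|\phi(t)-\bar\phi|^2\le C\,\Ee(\phi)\sum_{u\in W}(1+|u-a|)^{2-2d}.$$
This gives (\ref{eq-res}), and therefore $(|W|\rho(W))^{-1/2}\geq c\,s_d(R^d)$. By Lemma \ref{lem-test}, the group $\Ll(c\,s_d(R^d))$ contains the generators of $\Ff(R)$.
\end{proof}

\noindent Notice that the Hamiltonian associated in this way with an integer valued $R$-local function does not depend on $\mu$.

\subsection{Linearly repetitive tilings}

\noindent In a linearly repetitive tiling a patch can be recognized from a small part of it.

\begin{lem}
\label{lem-witness}
Let $\Omega$ be aperiodic and linearly repetitive, and let $r=2^j$ with $j\geq0$. Every $r$-patch $P$ contains a connected set $W$ of at most $Cr$ tiles, including the central one, with the following property. If $x\in T\in\Omega$ and $W+x\subset T$, then $P$ is the $r$-patch of $x$.
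\end{lem}

\begin{proof}
{\it Step 1: an $r$-patch extends to at most $C$ different $2r$-patches.} Suppose that two distinct tiles $x$ and $x+z$ of a tiling $T$ have the same $r$-patch, and that $K(|z|+1)\le r$. Every $(|z|+1)$-patch is then the patch of a tile $y\in B_r(x)$, and for such a tile $y+z\in T$. Whether $y+z\in T$ can be read from the $(|z|+1)$-patch of $y$. So $y+z\in T$ for all $y\in T$, which contradicts aperiodicity. Hence $K(|z|+1)>r$. Since marked points are uniformly separated, $|z|\geq cr$.

All the extensions of a given $r$-patch occur with their centres in one ball of radius $2Kr$. These centres are $cr$-separated, so their number is bounded.

\smallskip

\noindent{\it Step 2: induction on $j$.} For $r=1$ take $W=P$. Let $P$ be a $2r$-patch, let $P_0$ be the $r$-patch it extends, and start with the set already constructed for $P_0$. For each other extension $P'$ of $P_0$, choose a tile $t\in P\setminus P'$. Such a tile exists because $P$ covers a neighbourhood of $B_{2r}(0)$, so that $P\subset P'$ would force $P=P'$. Add all the tiles that meet a segment from $0$ to a point of $t\cap B_{2r}(0)$.

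By Step 1 we have added at most $Cr$ tiles, and the set is still connected. Its presence around $x$ forces the $r$-patch $P_0$ and excludes every $P'$. The numbers of added tiles are bounded by a geometric series, whose sum is at most $Cr$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-lower}(i)]
Choose $r=2^j$ with $R\le r<2R$, so that $\Ff(R)\subset\Ff(r)$. An $r$-patch has the same frequency as the set $W$ given by Lemma \ref{lem-witness}, and $|W|\rho(W)\le|W|^2\le CR^2$. Apply Lemma \ref{lem-test}.
\end{proof}

\section{Self-Similar Tilings and Heights of Labels}
\label{sec-heights}

\subsection{The expansion of a label}

\noindent Let $\Omega$ be self-similar. Theorem \ref{thm-upper} bounds the coefficients of a label by the {\em volume} of the relevant supertiles. We now replace the volume by the size of the {\em boundary}. This is where the freedom in the choice of $S^0$ in Proposition \ref{prop-main} is used.

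\begin{prop}
\label{prop-digits}
There is $R_0\geq1$ with the following property. Let $v_1,\dots,v_J$ be the frequencies of the $R_0$-patches. Let $H$ have $M$ orbitals and a $\delta$-gap, and let $n\geq0$ be the least integer with $\theta^n\ge1/\delta$. Then
$$\kappa_d\,N(H)=\sum_{i=0}^n\lambda^{-i}\sum_{j=1}^Jm_{ij}\,v_j,$$
where the $m_{ij}$ are integers and $|m_{ij}|\le C\,M\,\theta^{i(d-1)}\log(2/\delta)$.
\end{prop}

\begin{proof}
{\it Step 1: isolated supertiles.} For a prototile $t$, let $H_{i,t}$ be the compression of $H$ to the supertile $\Phi^it$. It does not depend on the surrounding tiling. Let $a_i(t)$ be the number of its eigenvalues in $[-1,-\delta]$. The tiles of $\Phi^it$ that touch its boundary carry at most
$$r_i=CM\theta^{i(d-1)}$$
orbitals. On vectors supported on the remaining tiles, $H_{i,t}$ agrees with $H$, so that $\|H_{i,t}\phi\|\geq\delta\|\phi\|$. Hence $H_{i,t}$ has at most $r_i$ eigenvalues in $(-\delta,\delta)$.

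Let $n(t,t')$ be the number of tiles of type $t'$ in $\Phi t$. The matrix $H_{i,t}$ differs from a direct sum of matrices $H_{i-1,t'}$ by a perturbation of rank at most $Cr_i$. Therefore
$$a_i(t)=\sum_{t'}n(t,t')\,a_{i-1}(t')+e_i(t),\qquad e_i(t)\in\ZM,\quad|e_i(t)|\le Cr_i .$$
The frequencies $v(t)$ of the prototiles satisfy $\sum_tv(t)\,n(t,t')=\lambda v(t')$. Setting $e_0=a_0$, we obtain
\begin{equation}
\label{eq-tele}
\lambda^{-n}\sum_tv(t)\,a_n(t)=\sum_{i=0}^n\lambda^{-i}\sum_tv(t)\,e_i(t).
\end{equation}

\noindent{\it Step 2: change of scale.} For $T\in\Omega$, attach to each tile $x\in T$ all the orbitals of the supertile $\Phi^nx$. Then $H_{\Phi^nT}$ becomes an operator $\hat H_T$ over the tiling $T$. To make the number of orbitals constant, add orbitals on which $\hat H=1$. Since $\Phi$ preserves $\mu$ and multiplies volumes by $\lambda$, we have $N(\hat H)=\lambda^nN(H)$.

Let $q$ be the polynomial (\ref{eq-q}). The range of $q(H)$ is at most $12/\delta\le12\,\theta^n$. So $S^1=q(\hat H)$ is admissible, with a range $\ell_0$ that does not depend on $H$ or $\delta$.

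Let $\hat H^0$ be the block diagonal part of $\hat H$. Apart from the added orbitals, its blocks are the matrices $H_{n,t}$. Put $S^0=\tilde q(\hat H^0)$, where $\tilde q=1$ on $(-\delta,\delta)$ and $\tilde q=q$ elsewhere. Then $S^0$ is admissible and $N(S^0)=\sum_tv(t)\,a_n(t)$.

\smallskip

\noindent{\it Step 3: comparison.} Let $B$ be a ball of radius $C\ell_0$. It contains a bounded number of tiles of $T$. On each of them $S^0-q(\hat H^0)$ has norm at most $3$ and, by Step 1, rank at most $r_n$.

To compute ${\bf 1}_B(q(\hat H)-q(\hat H^0)){\bf 1}_B$ we may compress both operators to a larger ball, whose radius is still bounded. The compressions differ by a matrix of rank at most $Cr_n$. Lemma \ref{lem-HS} then gives $h\le C\,r_n\log(2/\delta)$. By Proposition \ref{prop-main},
$$\kappa_d\Big(\lambda^nN(H)-\sum_tv(t)\,a_n(t)\Big)=\mean f,\qquad|f|\le C\,r_n\log(2/\delta),$$
where $f$ is integer valued and $R_0$-local, with $R_0=C\ell_0$. Divide by $\lambda^n$ and use (\ref{eq-tele}), noting that each $v(t)$ is a sum of some of the $v_j$.
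\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-height}(i)]
Since $\lambda$ is a unit, $\lambda^{-1}\in\ZM[\lambda]$. So the labels lie in the lattice $\kappa_d^{-1}\sum_j\ZM[\lambda]\,v_j$. Conjugate the formula of Proposition \ref{prop-digits}. As $|\overline\lambda|^{-1}=\theta^d$, we get
$$\big|\overline{N(H)}\big|\le CM\log(2/\delta)\sum_{i=0}^n\theta^{i(2d-1)},$$
and $\theta^n\le\theta/\delta$.
\end{proof}

\begin{cor}
\label{cor-chair}
Let $\Omega$ be aperiodic and self-similar with $\theta=2$ and $d\le3$, for example the chair tiling in its form with square tiles. Every label $\xi$ is rational. If its denominator in lowest terms is $Q$, then
$$c\,Q^{-1/d}\;\le\;\sup\{\delta\;;\;\xi\in\Ll(\delta)\}\;\le\;C\,Q^{-1/d}.$$
\end{cor}

\begin{proof}
The $v_j$ are rational and have sum $1$, so they generate a group $Q_0^{-1}\ZM$. If $\xi\in\Ll(\delta)$, then by Proposition \ref{prop-digits} $Q$ divides $Q_02^{dn}$, with $2^n\le2/\delta$. This gives the upper bound, and shows that the odd part of $Q$ divides $Q_0$.

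Now let $n$ be the least integer with $2^{dn}\geq Q$. Then $\xi$ is an integer combination of the numbers $\lambda^{-n}v_j$. These are the frequencies of the $R_0$-patches of supertiles of level $n$. Applying $n$ times the local rule which inverts $\Phi$, we recognize such a patch from a patch of radius $C2^n$. Hence $\xi\in\Ff(C2^n)$, and Theorem \ref{thm-lower}(i) gives the lower bound.
\end{proof}

\subsection{Optimality of the exponent}

\begin{proof}[Proof of Theorem \ref{thm-height}(ii)]
Let $\alpha=1/\tau$. The letters of the Fibonacci tiling are
$$\omega_n=\lfloor(n+1)\alpha+\vartheta\rfloor-\lfloor n\alpha+\vartheta\rfloor\in\{0,1\},$$
with $\vartheta$ uniformly distributed in $[0,1)$. In the product of $d$ such tilings, the tiles are indexed by $x\in\ZM^d$. The colour of $x$ is $(\omega^1_{x_1},\dots,\omega^d_{x_d})$, and the $d$ sequences are independent.

Let $P/F<\alpha$ be a convergent of $\alpha$, with $F$ large, and put $e=F\alpha-P>0$. For $0<y<F$ the distance from $y\alpha$ to $\ZM$ exceeds $e$. The number
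$$u_n=\omega_n+\dots+\omega_{n+F-1}-P$$
equals $1$ if the fractional part of $n\alpha+\vartheta$ lies in $[1-e,1)$, and $0$ otherwise. Two indices where $u_n=1$ differ by at least $F$. Thus
$$f_n=u_n+\dots+u_{n+F-1}=\sum_{y=0}^{2F-2}c_y\,\omega_{n+y}-FP,\qquad c_y\in\ZM,$$
takes only the values $0$ and $1$, and it has mean $Fe$. In particular $f_n$ is determined by its parity. We detect this parity as a holonomy.

Consider the graph made of $d$ oriented cycles of length $4F-2$ with one common vertex $o$. Give its vertices $u$ positions $z(u)\in\ZM^d$, so that the $j$-th cycle goes from $0$ to $(2F-1)e_j$ and back by unit steps. For each $x\in\ZM^d$ we place a copy of this graph at $x$, the vertex $u$ being an orbital of the tile $x+z(u)$.

In this copy, the outward edge which leaves $x+ye_j$ gets the sign $(-1)^{c_y\omega^j_{x_j+y}}$. The last edge of each cycle gets the sign $(-1)^{FP+1}$, and all other edges get the sign $+1$. The sign of a given edge of the graph depends only on the colour of the tile at its origin. The product of the signs along the $j$-th cycle is $+1$ exactly when $f^j_{x_j}=1$.

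For an edge from $u$ to $u'$ with sign $\pm$, let the corresponding component of $B\phi$ be $\phi(u')\mp\phi(u)$, and attach it to the tile of $u$. Then $B$ is local, $\|B\|\le C$, and $a,a'\le CF$. It is the direct sum of its restrictions to the copies.

If all $d$ products are $+1$, the signs can be removed by changing the signs of some values of $\phi$. The kernel is then one-dimensional, and the other singular values are at least $c/F$, as in Lemma \ref{lem-test}. Otherwise, going around a cycle with product $-1$ gives $|2\phi(o)|^2\le4F\|B\phi\|^2$. It follows that $|\phi(u)|^2\le CF\|B\phi\|^2$ at every vertex, so all singular values are at least $c/F$.

Hence $\dim\ker B=(Fe)^d$. Lemma \ref{lem-dirac} gives a Hamiltonian with $M\le CF$ orbitals and a $\delta$-gap, $\delta=c/F$, whose label is $a'+F^d(F\alpha-P)^d$. Since $\overline\alpha=-\tau$, for large $F$ we have
$$\big|\overline{N(H)}\big|\ge F^{2d}-CF\ge c\,M\,\delta^{-(2d-1)}.$$
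\end{proof}

\section{Random Alloys}
\label{sec-alloy}

\noindent We index the cubes by $\ZM^d$ and use the distance $|\cdot|_\infty$. Two cubes intersect when their distance is at most $1$. Let $H$ have a $\delta$-gap. For $0<p<1$ almost every colouring contains all finite patterns, so it is equivalent to require the gap for all colourings or for $\mu_p$-almost all of them.

Let $\Lambda=(\ZM/L\ZM)^d$ with $L\geq3$. For $\sigma\in\{0,1\}^\Lambda$, let $H_\sigma$ be the Hamiltonian on $\Lambda$ with periodic boundary conditions. By Bloch theory its spectrum is contained in that of the periodic operator on $\ZM^d$, so it has a $\delta$-gap. Let $\nu(\sigma)$ be the number of its negative eigenvalues. Identifying colourings with subsets of $\Lambda$, we expand
$$\nu(\sigma)=\sum_{A\subset\Lambda}a_A\prod_{i\in A}\sigma_i,\qquad a_A=\sum_{\sigma\subset A}(-1)^{|A|-|\sigma|}\,\nu(\sigma)\in\ZM .$$
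The point is that $a_A$ is a graded index, which vanishes when $A$ is large.

\begin{lem}
\label{lem-clifford}
Let $A\subset\Lambda$. Suppose that there is a map $u$ from $\Lambda$ to the unit sphere of the Euclidean space $\RM^A$ such that:
\begin{itemize}
\item $u_i(x)=0$ whenever $|x-i|_\infty\le1$;
\item $|u(x)-u(y)|<3^{-d}\delta$ whenever $|x-y|_\infty\le1$.
\end{itemize}
Then $a_A=0$.
\end{lem}

\begin{proof}
Consider ${\bf H}=\bigoplus_{\sigma\subset A}H_\sigma$ on $\ell^2(\{0,1\}^A)\otimes\ell^2(\Lambda;\CM^M)$. It commutes with the grading $\varepsilon=(-1)^{|\sigma|}$, and
$$a_A=\pm\Tr\big(\varepsilon\,{\bf 1}_{(-\infty,0)}({\bf H})\big).$$
Order $A$. Let $\Gamma_i$ be the operator which flips $\sigma_i$ and multiplies by $(-1)^{\sum_{j<i}\sigma_j}$. The $\Gamma_i$ are selfadjoint unitaries which anticommute with each other and with $\varepsilon$. For $v\in\RM^A$, the operator $\Gamma(v)=\sum_iv_i\Gamma_i$ has square $|v|^2$. Hence the operator $U$ which acts as $\Gamma(u(x))$ at the site $x$ is a selfadjoint unitary, and $U\varepsilon=-\varepsilon U$.

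Let $|x-y|_\infty\le1$. The block ${\bf H}(x,y)$ depends only on $\sigma_x$ and $\sigma_y$, so it commutes with $\Gamma_i$ for $i\notin\{x,y\}$. By the first hypothesis it commutes with $\Gamma(u(x))$. Therefore
$$[{\bf H},U](x,y)={\bf H}(x,y)\,\Gamma\big(u(y)-u(x)\big).$$
Each such block has norm less than $3^{-d}\delta$, and there are $3^d$ of them in each row and column. So $\|U{\bf H}U-{\bf H}\|<\delta$.

The segment from ${\bf H}$ to $U{\bf H}U$ thus consists of invertible selfadjoint matrices commuting with $\varepsilon$. The graded trace of the negative projection is constant along it. But conjugation by $U$ changes the sign of this trace, so the trace is zero.
\end{proof}

\begin{lem}
\label{lem-capacity}
If $|A|=n\geq2$ and $a_A\ne0$, then $\delta\le C\,s_d(n)$, where $C$ depends only on $d$.
\end{lem}

\begin{proof}
Since $\delta\le1$, we may assume that $n$ is large. Put $r_0=\lfloor n^{1/d}/10\rfloor\geq2$ and, for integers $r\geq0$,
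$$Z=\sum_{1\le j<r_0}j^{1-d},\qquad\psi(r)=\frac1Z\sum_{1\le j<\min(r,r_0)}j^{1-d}.$$
Thus $\psi(0)=\psi(1)=0$, and $\psi(r)=1$ for $r\geq r_0$. Define $F:\Lambda\to\RM^A$ by $F_i(x)=\psi(|x-i|_\infty)$.

At most $(2r_0+1)^d\le n/2$ sites lie within distance $r_0$ of $x$, so $|F(x)|^2\geq n/2$. A sphere of radius $j\geq1$ has at most $Cj^{d-1}$ sites. So for neighbouring $x,y$,
$$|F(x)-F(y)|^2\le C\sum_{1\le j<r_0}j^{d-1}\Big(\frac{j^{1-d}}Z\Big)^2=\frac CZ .$$
The map $u=F/|F|$ satisfies the first hypothesis of Lemma \ref{lem-clifford}, and
$$|u(x)-u(y)|\le C(nZ)^{-1/2}\le C\,s_d(n).$$
Since $a_A\neq0$, the second hypothesis must fail.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-alloy}]
(i) Enlarge the constant of Lemma \ref{lem-capacity} so that $Cs_d(2)\geq1$. Let $D$ be the largest integer with $\delta\le Cs_d(D)$. Then $a_A=0$ for $|A|>D$. The expectation of $L^{-d}\nu$ is the polynomial
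$$N_L(p)=L^{-d}\sum_{|A|\le D}a_A\,p^{|A|}.$$

Take $L$ prime and larger than $D$. A nonzero translation of $\Lambda$ has all its orbits of size $L$, so it preserves no nonempty set of at most $D$ sites. Since $a_A$ is translation invariant, the coefficients of $p,\dots,p^D$ are integers. For the constant colouring, the Bloch matrices are invertible on the whole Brillouin torus, and their number of negative eigenvalues is constant. So $L^{-d}a_\emptyset$ is an integer as well.

For a polynomial $u$ and $L$ large, the expectation of $L^{-d}\Tr u(H_\sigma)$ equals $\mean{\tr u(H)(x,x)}$. Approximating ${\bf 1}_{(-\infty,0)}$ uniformly by polynomials on $[-1,-\delta]\cup[\delta,1]$, we see that $N_L(p)\to N(H)$ for every $p\in[0,1]$. A sequence of integer polynomials of bounded degree which converges pointwise on $[0,1]$ is eventually constant. So $N(H)$ is an integer polynomial of degree $n\le D$, and $\delta\le Cs_d(n)$ if $n\geq2$.

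\smallskip

\noindent(ii) Choose $R\le Cn^{1/d}$ such that an $R$-patch contains at least $n$ cubes. For $j\le n$, the product of the colours of $j$ fixed cubes of this patch is an $R$-local function with mean $p^j$. So an integer polynomial of degree $n$ is the mean of an integer valued $R$-local function. The proof of Theorem \ref{thm-lower}(ii) gives a Hamiltonian, independent of $p$, with a $c\,s_d(n)$-gap and with this label up to an integer.
\end{proof}

\end{document}
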